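\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\im}{\mathsf{i}}
\newcommand{\weyl}{W^\circ}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title[Long-time asymptotics: a short proof]{A short proof of the long-time asymptotics for Airy wanderer line ensembles}
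\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clay, Dimitrov, Ding and Fu showed that at large times the curves of an Airy wanderer line ensemble with a common slope converge to a Dyson Brownian motion, and that the curves below the last wanderer converge to the Airy line ensemble. We give a short proof of both theorems, in full generality, starting from the definition of the ensembles. The Dyson limit is shown to hold for every Brownian Gibbsian line ensemble with asymptotic slopes, by a comparison with a drifted Hermitian Brownian motion. The slopes and the Airy limit come from a single contour shift, which is insensitive to the order of the poles. Tightness follows from Kolmogorov's criterion, applied to the inverse hyperbolic sine of one curve at a time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{Section1}

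\subsection{Preface}\label{Section1.1}
The {\em Airy line ensemble}, constructed by Corwin and Hammond \cite{CH}, is a stationary sequence of ordered random curves that describes the edge of many models in the Kardar--Parisi--Zhang class. Models with spikes or inhomogeneities lead instead to the {\em Airy wanderer line ensembles}. Their correlation kernels were found in \cite{BBP,BP,AFM}, and the ensembles themselves were constructed in \cite{CH} for certain finite sets of parameters and by Dimitrov \cite{D24} for infinite ones. Once a parabola is subtracted, each positive parameter makes one curve asymptotically linear near $+\infty$ or $-\infty$, as shown in \cite{D25}.

Clay, Dimitrov, Ding and Fu \cite{CDDF} determined the fluctuations around this picture. Curves with equal slopes converge to a Dyson Brownian motion, and if there are finitely many linear curves, the others converge to the Airy line ensemble. Their proof, which is the only one we know of, takes the slopes from \cite{D25} as an input. It computes two limits of the correlation kernel for generic parameters, and identifies one of them as a kernel for Dyson Brownian motion. It reaches the remaining parameters through the monotone couplings of \cite{D25}, which come from dynamics on Schur processes. Finally, it obtains tightness from curve separation and from estimates on acceptance probabilities.

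The purpose of this paper is to reach the same conclusions by a much shorter route. We use no result of \cite{CDDF} or \cite{D25}. The only fact about the Airy wanderer line ensembles that we take for granted is Proposition \ref{Prop.AWLE}, which defines them.

\subsection{The Airy wanderer line ensembles}\label{Section1.2}
We first set up the parameters and the kernel. Throughout, $1/0=\infty$, and in contour integrals $[dz]$ stands for $dz/(2\pi\im)$.

\begin{definition}\label{Def.Par}
Let $a_1\geq a_2\geq\cdots\geq0$ and $b_1\geq b_2\geq\cdots\geq 0$ be summable sequences, and let $J_a\leq\infty$ be the number of positive $a_i$. Write $\mathsf V_a=\{v_1^a>v_2^a>\cdots\}$ for the set of positive values of the $a_i$, write $\mathsf m_k^a$ for the multiplicity of $v_k^a$, and put $\mathsf M_k^a=\mathsf m_1^a+\cdots+\mathsf m_k^a$, with $\mathsf M_0^a=0$. The same notation is used for $b$.
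\end{definition}

\begin{definition}\label{Def.Kernel}
For $u\in\R$, let $\Gamma_u^+=\{u+ye^{\pm\pi\im/4}:y\geq0\}$ and $\Gamma_u^-=\{u+ye^{\pm3\pi\im/4}:y\geq0\}$, both traversed upward. Put
\[
\Phi(z)=\prod_{i\geq1}\frac{1+b_iz}{1-a_iz},\qquad F_{t,x}(z)=e^{(z-t)^3/3-x(z-t)}\,\Phi(z).
\]
With any choice of $-1/b_1<\beta<\alpha<1/a_1$, the {\em Airy wanderer kernel} is
\begin{equation}\label{Eq.Kernel}
\begin{split}
K_{a,b}(s,x;t,y)={}&-\frac{{\bf 1}\{t>s\}}{\sqrt{4\pi(t-s)}}\,e^{-\frac{(y-x)^2}{4(t-s)}-\frac{(t-s)(x+y)}{2}+\frac{(t-s)^3}{12}}\\
&+\int_{\Gamma_\alpha^+}\int_{\Gamma_\beta^-}\frac{F_{s,x}(z)}{F_{t,y}(w)}\,\frac{[dw][dz]}{z-w}.
\end{split}
\end{equation}
\end{definition}

\begin{proposition}[{\cite[Theorems 1.8 and 1.10]{D24}}]\label{Prop.AWLE}
There is a sequence $\cA^{a,b}$ of random continuous functions $\cA^{a,b}_1>\cA^{a,b}_2>\cdots$ on $\R$ with the following properties. For every finite $\mathsf S\subset\R$, the points $(s,\cA_i^{a,b}(s))$, $s\in\mathsf S$, $i\geq1$, form a determinantal point process with kernel $K_{a,b}$, relative to the product of counting measure and Lebesgue measure on $\mathsf S\times\R$. Moreover, the curves
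\[
\cL_i^{a,b}(t)=2^{-1/2}\bigl(\cA_i^{a,b}(t)-t^2\bigr)
\]
have the Brownian Gibbs property, recalled in Definition \ref{Def.Gibbs}.
\end{proposition}

These are exactly the ensembles $\cA^{a,b,c}$, $(a,b,c)\in\mathcal P_{\mathsf{pos}}$, that appear in the main theorems of \cite{CDDF}; in (\ref{Eq.Kernel}) we have only translated the integration variables. The Airy line ensemble is $\cA^{0,0}$.

Exchanging $a$ and $b$ turns $F_{t,x}(z)$ into $1/F_{-t,x}(-z)$. The substitution $(z,w)\mapsto(-w,-z)$ therefore gives $K_{a,b}(-s,x;-t,y)=K_{b,a}(t,y;s,x)$. A kernel and its transpose define the same point process, and we recover the symmetry, noted in \cite{D25},
\begin{equation}\label{Eq.Reflection}
\bigl(\cA_i^{a,b}(-t)\bigr)_{i,t}\overset{d}{=}\bigl(\cA_i^{b,a}(t)\bigr)_{i,t}.
\end{equation}

\subsection{Main results}\label{Section1.3}
We write $\lambda_1(Z)\geq\cdots\geq\lambda_n(Z)$ for the eigenvalues of an $n\times n$ Hermitian matrix $Z$, and $\|Z\|$ for its operator norm. {\em Hermitian Brownian motion} $H$ is the Brownian motion on such matrices with $H(0)=0$ and transition density proportional to $\exp(-\tr(Z-Z')^2/2t)$. Its eigenvalues $\lambda_i^n(t)=\lambda_i(H(t))$ form the $n$-dimensional {\em Dyson Brownian motion} started from zero, that is, the solution of $d\lambda^n_i=dB_i+\sum_{j\neq i}(\lambda^n_i-\lambda^n_j)^{-1}dt$; see \cite[Section 4.3]{AGZ}.

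From now on $T_N$ is any sequence of positive numbers with $T_N\uparrow\infty$. Spaces of continuous functions carry the topology of uniform convergence on compact sets. The next two statements are the main theorems of \cite{CDDF}.

\begin{theorem}\label{Thm.DBM}
Fix parameters as in Definition \ref{Def.Par} and $k\in\N$.
\begin{enumerate}
\item[(a)] If $|\mathsf V_a|\geq k$ and $m=\mathsf m_k^a$, then in $C(\{1,\dots,m\}\times(0,\infty))$
\[
(2T_N)^{-1/2}\Bigl(\cA^{a,b}_{\mathsf M_{k-1}^a+i}(tT_N)+2tT_N/v_k^a-t^2T_N^2\Bigr)\Rightarrow\lambda_i^m(t).
\]
\item[(b)] If $|\mathsf V_b|\geq k$ and $m=\mathsf m_k^b$, then in $C(\{1,\dots,m\}\times(0,\infty))$
\[
(2T_N)^{-1/2}\Bigl(\cA^{a,b}_{\mathsf M_{k-1}^b+i}(-tT_N)+2tT_N/v_k^b-t^2T_N^2\Bigr)\Rightarrow\lambda_i^m(t).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{Thm.Airy}
Fix parameters as in Definition \ref{Def.Par}.
\begin{enumerate}
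\item[(a)] If $J_a<\infty$, then $\cA^{a,b}_{J_a+i}(t+T_N)\Rightarrow\cA_i^{0,0}(t)$ in $C(\N\times\R)$.
\item[(b)] If $J_b<\infty$, then $\cA^{a,b}_{J_b+i}(-t-T_N)\Rightarrow\cA_i^{0,0}(t)$ in $C(\N\times\R)$.
\end{enumerate}
\end{theorem}

We deduce Theorem \ref{Thm.DBM} from a more general statement, which assumes no determinantal structure. It also shows that different groups of curves are asymptotically independent.

\begin{theorem}\label{Thm.General}
Let $\cL$ be a line ensemble on $\R$ with the Brownian Gibbs property. Suppose that there are real numbers $\mu_1\geq\cdots\geq\mu_n>\nu$ such that, as $t\to\infty$,
\begin{equation}\label{Eq.Hyp}
\cL_i(t)/t\to\mu_i\mbox{ in probability for }i\leq n,\qquad\P\bigl(\cL_{n+1}(t)>\nu t\bigr)\to0.
\end{equation}
Then $T_N^{-1/2}(\cL_i(tT_N)-\mu_itT_N)$ converges weakly in $C(\{1,\dots,n\}\times(0,\infty))$. In the limit, the curves that share a value of $\mu_i$ form a Dyson Brownian motion started from zero, and these motions are independent for different values.
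\end{theorem}

\subsection{Key ideas and paper outline}\label{Section1.4}
The proof has three ingredients.

The first, in Section \ref{Section2}, is a contour shift. Moving the contours past $M$ poles of $\Phi$ shows that exactly $M$ curves lie above a given level, except with a probability bounded by the size of the shifted integral. Crossing the poles and computing moments of the number of curves are ideas from \cite{D25,CDDF}, where the poles that are crossed have to be simple. We carry out the $z$-integral first. All residues then reduce to the argument principle, so multiple poles cost nothing and no coupling of different parameters is needed.

The second, in Section \ref{Section3}, is that a curve in a sequence of Brownian Gibbsian ensembles is tight as soon as its one-point marginals are. Each curve lies above its chords up to a Gaussian error. Chords drawn to the right prevent it from falling quickly, and chords drawn to the left prevent it from rising quickly. Combining stochastic domination with Kolmogorov's criterion is an idea of Dauvergne and Vir\'ag \cite{DV}, who use it together with one-point tail bounds. We observe that tail bounds become unnecessary after composing the curve with $\operatorname{arcsinh}$. The position of the higher curves is irrelevant, so curve separation never has to be proved.

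The third, in Section \ref{Section4}, is that under (\ref{Eq.Hyp}) the top $n$ curves are, up to a small probability, stochastically between two constant shifts of the spectrum of $H(t)+t\diag(\mu_1,\dots,\mu_n)$. Diffusive scaling erases the shifts, and Dyson Brownian motion appears through first-order perturbation of a multiple eigenvalue. A comparison through boundary data at distant times was used for another purpose, extremality, in \cite[Section 6]{D25}.

Theorem \ref{Thm.Airy} follows from the first two ingredients and is proved in Section \ref{Section5}.

\section{Kernel asymptotics}\label{Section2}
This section contains all of our contour analysis. Lemma \ref{Lem.Shift} is the general estimate, and Propositions \ref{Prop.Slopes} and \ref{Prop.Flat} are its two applications. We write
\[
\cN(t,r)=\#\{i\geq1:\cA_i^{a,b}(t)>r\}.
\]

\subsection{Shifting the contours}\label{Section2.1}
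For real $c$ and non-real $z$ we have $|1+cz|\geq|\sin\arg z|$, and so
\begin{equation}\label{Eq.Factor}
|1+cz|\leq e^{|cz|},\qquad|1+cz|^{-1}\leq1+\frac{|cz|}{|1+cz|}\leq e^{|cz|/|\sin\arg z|}.
\end{equation}
Thus $\Phi$ and $1/\Phi$ grow at most exponentially along $\Gamma_u^\pm$. It follows that $F_{t,x}$ along $\Gamma_u^+$ and $1/F_{t,x}$ along $\Gamma_u^-$ are $O(e^{-|z|^3/5})$ at infinity, uniformly for bounded $u$. This justifies the contour deformations and the uses of Fubini's theorem below.

\begin{lemma}\label{Lem.Shift}
Let $\rho,\eta>0$ be such that $\Phi$ has no pole in $[\rho,\rho+\eta]$, and put $M=\#\{i:1/a_i<\rho\}$. Let $\cC$ consist of small clockwise circles between $\Gamma_0^-$ and $\Gamma_\rho^-$, one around each distinct pole in $(0,\rho)$. Put $\Sigma=\cC\cup\Gamma^+_{\rho+\eta}$ and $\kappa=\operatorname{dist}(\Sigma,\Gamma_\rho^-)$.
\begin{enumerate}
\item[(a)] Formula (\ref{Eq.Kernel}) remains valid with $\Sigma$ and $\Gamma_\rho^-$ in place of $\Gamma_\alpha^+$ and $\Gamma_\beta^-$.
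\item[(b)] For all $t,r\in\R$ we have $\P(\cN(t,r)\neq M)\leq5\delta$, where
\[
\delta=\kappa^{-2}\int_\Sigma|F_{t,r}(z)|\,|dz|\int_{\Gamma_\rho^-}\frac{|dw|}{|F_{t,r}(w)|}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\beta=0$ and $\alpha<\rho$ in (\ref{Eq.Kernel}), and abbreviate $F=F_{t,r}$ and $\cN=\cN(t,r)$. We prove (a) in Step 1, and (b) in Steps 2 and 3.

\medskip\noindent{\bf Step 1.} Let $P$ be the sum of the principal parts of $F$ at its poles in $(0,\rho)$. For $w$ to the left of $\Gamma_\alpha^+$, the residue theorem gives
\[
h(w):=\int_{\Gamma_\alpha^+}\frac{F(z)}{z-w}[dz]=P(w)+\int_{\Gamma_{\rho+\eta}^+}\frac{F(z)}{z-w}[dz].
\]
The right side continues $h$ meromorphically to the region to the left of $\Gamma_{\rho+\eta}^+$. In that region $h-F$ and $P-F$ are holomorphic, and outside the circles
\begin{equation}\label{Eq.Cauchy}
P(w)=\int_{\cC}\frac{F(z)}{z-w}[dz],\qquad h(w)=\int_\Sigma\frac{F(z)}{z-w}[dz].
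\end{equation}
In particular $h/\Phi$ is holomorphic between $\Gamma_0^-$ and $\Gamma_\rho^-$. So for any $t',y$ the function $h/F_{t',y}$ has the same integral over these two contours, which is (a).

\medskip\noindent{\bf Step 2.} Write $K(x,y)=K_{a,b}(t,x;t,y)$. The first two correlation functions give $\E\cN=I_1$ and $\operatorname{Var}\cN=I_1-I_2$, where
\[
I_1=\int_r^\infty K(x,x)\,dx,\qquad I_2=\int_r^\infty\!\!\int_r^\infty K(x,y)K(y,x)\,dx\,dy.
\]
Since $\Re(z-w)\geq\alpha>0$ on the original contours, we may integrate over $x$ and $y$ first. The integrands become $F(z)F(w)^{-1}(z-w)^{-2}$ and $\prod_{i=1}^2F(z_i)F(w_i)^{-1}\prod_{i,j=1}^2(z_i-w_j)^{-1}$. Integrating next over the $z$-variables, by partial fractions in the second case, we get
\[
I_1=\int_{\Gamma_0^-}\frac{h'}{F}[dw],\qquad I_2=\int_{\Gamma_0^-}\int_{\Gamma_0^-}Q\,[dw_1][dw_2],\qquad Q=\frac{(h(w_1)-h(w_2))^2}{(w_1-w_2)^2F(w_1)F(w_2)}.
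\]
The function $Q$ is symmetric, and its singularity at $w_1=w_2$ is removable.

\medskip\noindent{\bf Step 3.} We now deform $\Gamma_0^-$ to $\cC\cup\Gamma_\rho^-$. If $u$ is $h$ or $P$, then $u'/F-F'/F$ is holomorphic inside the circles. These run clockwise around $M$ poles of $F$, counted with multiplicity, and no zeros. By the argument principle,
\begin{equation}\label{Eq.Arg}
\int_{\Gamma_0^-}\frac{u'}{F}[dw]=M+\int_{\Gamma_\rho^-}\frac{u'}{F}[dw].
\end{equation}
Next, fix $w_2\in\Gamma_0^-\cup\Gamma_\rho^-$. Inside the circles $h-h(w_2)=F+g$ with $g$ holomorphic, and $(F+g)^2/F-F=2g+g^2/F$ is holomorphic as well. Hence
\[
\int_{\cC}Q\,[dw_1]=\frac1{F(w_2)}\int_{\cC}\frac{F(w_1)}{(w_1-w_2)^2}[dw_1]=\frac{P'(w_2)}{F(w_2)}.
\]
Deforming first the $w_1$-contour and then the $w_2$-contour, and using (\ref{Eq.Arg}), we arrive at
\[
I_1=M+\int_{\Gamma_\rho^-}\frac{h'}{F}[dw],\qquad I_2=M+2\int_{\Gamma_\rho^-}\frac{P'}{F}[dw]+\int_{\Gamma_\rho^-}\int_{\Gamma_\rho^-}Q\,[dw_1][dw_2].
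\]
By (\ref{Eq.Cauchy}), on $\Gamma_\rho^-$ the functions $h'$, $P'$ and the difference quotients of $h$ are all bounded by $\kappa^{-2}\int_\Sigma|F||dz|$. Therefore $|I_1-M|\leq\delta$ and $|I_2-M|\leq2\delta+\delta^2$, and
\[
\P(\cN\neq M)\leq\E(\cN-M)^2=I_1-I_2+(I_1-M)^2\leq3\delta+2\delta^2.
\]
This proves (b) if $\delta\leq1$, and otherwise (b) is trivial.
\end{proof}

\subsection{Asymptotic slopes}\label{Section2.2}
Keeping $\rho$ fixed in Lemma \ref{Lem.Shift} gives the law of large numbers of \cite[Theorem 1.15(a)]{D25}.

\begin{proposition}\label{Prop.Slopes}
For each $i\geq1$ we have $\cL_i^{a,b}(t)/t\to-\sqrt2/a_i\in[-\infty,0)$ in probability as $t\to\infty$.
\end{proposition}

\begin{proof}
Let $\rho>0$ not be a pole of $\Phi$, and take $r=t^2-2\rho t$. Up to a factor that does not depend on $z$, and hence cancels in $\delta$,
\[
F_{t,r}(z)=e^{-t(z-\rho)^2}e^{z^3/3}\Phi(z).
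\]
Choose $\eta$ smaller than the distance from $\rho$ to the poles, and the circles so small that $\Re(z-\rho)^2\geq\eta^2$ on $\cC$. The same inequality holds on $\Gamma_{\rho+\eta}^+$, while $\Re(w-\rho)^2=0$ on $\Gamma_\rho^-$. Thus $\delta=O(e^{-\eta^2t})$. By Lemma \ref{Lem.Shift}(b), with probability tending to one, the inequality $\cL_i^{a,b}(t)>-\sqrt2\rho t$ holds precisely for those $i$ with $1/a_i<\rho$. As the admissible $\rho$ are dense in $(0,\infty)$, the claim follows.
\end{proof}

\subsection{Airy line ensemble limit}\label{Section2.3}
We now let $\rho$ grow with time.

\begin{proposition}\label{Prop.Flat}
Suppose that $J_a<\infty$.
\begin{enumerate}
\item[(a)] For fixed $s,t\in\R$ we have $K_{a,b}(s+T,x;t+T,y)\to K_{0,0}(s,x;t,y)$ as $T\to\infty$, uniformly for bounded $x,y$.
\item[(b)] There is $C>0$ such that $\limsup_{T\to\infty}\P(\cN(T,R)\neq J_a)\leq Ce^{-R}$ for all $R\geq0$.
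\end{enumerate}
\end{proposition}

\begin{proof}
For large $T$, apply Lemma \ref{Lem.Shift} with $\rho=T$, $\eta=1$ and circles that do not depend on $T$. Then $M=J_a$ and $\kappa=1$. After a translation by $-T$ the contours are $(\cC-T)\cup\Gamma_1^+$ and $\Gamma_0^-$, and
\[
\frac{F_{t+T,x}(z+T)}{\Phi(T)}=e^{(z-t)^3/3-x(z-t)}\,\Phi_T(z),\qquad\Phi_T(z):=\frac{\Phi(z+T)}{\Phi(T)}=\frac{\prod_{i\geq1}(1+b_i^Tz)}{\prod_{i\leq J_a}(1+a_i^Tz)}.
\]
Here $b_i^T=b_i/(1+b_iT)$ and $a_i^T=a_i/(a_iT-1)$. These numbers are nonnegative, and their total sum tends to zero by dominated convergence. So $\Phi_T\to1$ pointwise, and for large $T$ we get from (\ref{Eq.Factor}) that $|\Phi_T(z)|\leq e^{|z|}$ on $\Gamma_1^+$ and $|\Phi_T(w)|^{-1}\leq e^{|w|}$ on $\Gamma_0^-$. The first bound also uses $|1+a_i^Tz|\geq1$ for $\Re z>0$. On $\cC-T$ we have $\Phi_T=O(T^{J_a})$, whereas the exponential factor has modulus $e^{-T^3/3+O(T^2)}$.

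Consequently, as $T\to\infty$ we may discard the circles and, by dominated convergence, replace $\Phi_T$ by $1$, uniformly for bounded $x,y$. The first term of (\ref{Eq.Kernel}) depends on the times only through $t-s$, so Lemma \ref{Lem.Shift}(a) gives (a). In the same way, the quantity $\delta$ for $\cN(T,R)$ converges to
\[
\int_{\Gamma_1^+}|e^{z^3/3-Rz}|\,|dz|\int_{\Gamma_0^-}|e^{-w^3/3+Rw}|\,|dw|.
\]
This is $O(e^{-R})$ because $\Re z\geq1$ and $\Re w\leq0$, and (b) follows.
\end{proof}

\section{Gibbsian line ensembles}\label{Section3}
Here we recall the Brownian Gibbs property and two known facts about avoiding bridges. From them we derive a chord inequality and our tightness criterion.

\subsection{Definitions and earlier results}\label{Section3.1}
Let $\weyl_n=\{\vec x\in\R^n:x_1>\cdots>x_n\}$. Take $\vec x,\vec y\in\weyl_n$ and a function $g$ on $[c,d]$, either continuous or identically $-\infty$, with $g(c)<x_n$ and $g(d)<y_n$. We write $\P^{c,d,\vec x,\vec y,g}$ for the law of $n$ independent standard Brownian bridges on $[c,d]$ from $\vec x$ to $\vec y$, conditioned on $B_1>\cdots>B_n>g$. We omit $g$ when $g\equiv-\infty$.

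\begin{definition}\label{Def.Gibbs}
Let $\cL$ be a line ensemble on $\R$, by which we mean a sequence of random continuous functions $\cL_1>\cL_2>\cdots$. Let $\cF_n(c,d)$ be the $\sigma$-algebra generated by those $\cL_i(t)$ with $i>n$ or $t\notin(c,d)$. The {\em Brownian Gibbs property} says that for all $n$ and $c<d$, the conditional law of $(\cL_i)_{i\leq n}$ on $[c,d]$ given $\cF_n(c,d)$ is $\P^{c,d,\vec x,\vec y,g}$, where $x_i=\cL_i(c)$, $y_i=\cL_i(d)$ and $g=\cL_{n+1}$.
\end{definition}

Time shifts, Brownian scaling and the addition of a common affine function map Brownian bridges to Brownian bridges and respect order. They therefore preserve this property.

\begin{lemma}[{\cite[Lemmas 2.6 and 2.7]{CH}}]\label{Lem.Monotone}
If $\vec x\leq\vec x\,'$ and $\vec y\leq\vec y\,'$ coordinatewise and $g\leq g'$, then there is a coupling of $\mathcal Q\sim\P^{c,d,\vec x,\vec y,g}$ and $\mathcal Q'\sim\P^{c,d,\vec x',\vec y',g'}$ in which $\mathcal Q_i(t)\leq\mathcal Q_i'(t)$ for all $i$ and $t$.
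\end{lemma}

The next representation is also known. See \cite{Kos}, and \cite{AH} for a use of its fixed-time version in the study of line ensembles. We include its short derivation.

\begin{lemma}\label{Lem.Matrix}
Fix $\ell>0$ and $\vec x,\vec y\in\weyl_n$. There is a random Hermitian matrix $X$ with spectrum $\vec x$, independent of $H$, such that the eigenvalue process $\mathcal R$ of
\[
Z(t)=(1-t/\ell)X+(t/\ell)\diag(\vec y)+H(t)-(t/\ell)H(\ell),\qquad t\in[0,\ell],
\]
has law $\P^{0,\ell,\vec x,\vec y}$. In particular,
\begin{equation}\label{Eq.Lowest}
\mathcal R_n(t)\geq(1-t/\ell)x_n+(t/\ell)y_n-\|H(t)-(t/\ell)H(\ell)\|.
\end{equation}
\end{lemma}

\begin{proof}
Put $p_t(Z,Z')=e^{-\tr(Z-Z')^2/2t}$, $q_t(\vec z,\vec z\,')=\det[e^{-(z_i-z_j')^2/2t}]$ and $\Delta(\vec z)=\prod_{i<j}(z_i-z_j)$. For $Z,Z'$ with spectra $\vec z,\vec z\,'\in\weyl_n$, the Harish-Chandra--Itzykson--Zuber formula \cite{IZ} reads
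\begin{equation}\label{Eq.HCIZ}
\int_{U(n)}p_t(UZU^*,Z')\,dU=c_{n,t}\,\frac{q_t(\vec z,\vec z\,')}{\Delta(\vec z)\Delta(\vec z\,')}.
\end{equation}
Let $X=U\diag(\vec x)U^*$, where $U$ has density proportional to $p_\ell(X,\diag(\vec y))$ with respect to Haar measure. For $0=t_0<\cdots<t_{m+1}=\ell$, the joint density of $U,Z(t_1),\dots,Z(t_m)$ is then proportional to $\prod_{j=0}^mp_{t_{j+1}-t_j}(Z(t_j),Z(t_{j+1}))$. Diagonalizing $Z(t_j)$ for $1\leq j\leq m$ produces the Jacobians $\Delta(\mathcal R(t_j))^2$. Integrate out the unitary factors of $Z(t_0),\dots,Z(t_m)$ in this order, using (\ref{Eq.HCIZ}). The Jacobians cancel, and we are left with a constant multiple of $\prod_{j=0}^mq_{t_{j+1}-t_j}(\mathcal R(t_j),\mathcal R(t_{j+1}))$. By the Karlin--McGregor formula \cite{KM}, this is the finite-dimensional density of $\P^{0,\ell,\vec x,\vec y}$. The bound (\ref{Eq.Lowest}) holds because the smallest eigenvalue is superadditive.
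\end{proof}

\subsection{A tightness criterion}\label{Section3.2}
Below, $\zeta_n$ denotes a random variable that is distributed as $\|H(1)\|$ in dimension $n$ and is independent of everything else. All of its moments are finite.

\begin{lemma}\label{Lem.Chord}
Let $\cL$ have the Brownian Gibbs property, and let $c<t<d$. Conditionally on $\cF_n(c,d)$, the variable $\cL_n(t)$ stochastically dominates
\[
\frac{d-t}{d-c}\,\cL_n(c)+\frac{t-c}{d-c}\,\cL_n(d)-\sqrt{\min(t-c,d-t)}\;\zeta_n.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{Lem.Monotone}, replacing the lower boundary $\cL_{n+1}$ by $-\infty$ only lowers the curves. Now apply (\ref{Eq.Lowest}), noting that $H(u)-(u/\ell)H(\ell)$ has the law of $\sqrt{u(\ell-u)/\ell}\,H(1)$.
\end{proof}

\begin{proposition}\label{Prop.Tight}
Let $\cL^N$ be line ensembles with the Brownian Gibbs property, let $n\in\N$, and let $I$ be an open interval. If $\{\cL_n^N(t)\}_{N\geq1}$ is tight for each $t\in I$, then $\{\cL_n^N\}_{N\geq1}$ is tight in $C(I)$.
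\end{proposition}

\begin{proof}
It is enough to treat a compact interval $[\alpha,\beta]\subset I$. Fix $c,d\in I$ with $c<\alpha$ and $d>\beta$. Given $\epsilon>0$, choose $A>0$ so that the events $E_N=\{\cL_n^N(c)\geq-A,\ \cL_n^N(d)\geq-A\}$ all have probability at least $1-\epsilon$.

The function $\phi=\operatorname{arcsinh}$ satisfies $0<\phi'(x)\leq1$ and $|x\phi'(x)|\leq1$. Hence for $\theta\in[0,1)$, $u\geq0$ and {\em every} $x\in\R$,
\begin{equation}\label{Eq.Arcsinh}
\phi(x)-\phi\bigl((1-\theta)x-u\bigr)\leq\int_{1-\theta}^1|x\phi'(vx)|\,dv+u\leq\frac{\theta}{1-\theta}+u.
\end{equation}
Let $\alpha\leq s<t\leq\beta$ and $\theta=(t-s)/(d-s)$, so that $\theta\leq\theta/(1-\theta)\leq(t-s)/(d-\beta)$. The event $E_N$ belongs to $\cF_n(s,d)$. On it, by Lemma \ref{Lem.Chord}, the variable $\cL_n^N(t)$ conditionally dominates $(1-\theta)\cL_n^N(s)-\theta A-\sqrt{t-s}\,\zeta_n$. Setting $Y^N={\bf 1}_{E_N}\phi(\cL_n^N)$, we conclude from (\ref{Eq.Arcsinh}) that
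\[
\E\bigl(Y^N(s)-Y^N(t)\bigr)_+^4\leq\E\Bigl((1+A)\frac{t-s}{d-\beta}+\sqrt{t-s}\,\zeta_n\Bigr)^4\leq C(t-s)^2,
\]
with $C$ independent of $N,s,t$. The mirror argument, which applies Lemma \ref{Lem.Chord} on $[c,t]$ at the point $s$, gives the same kind of bound for $(Y^N(t)-Y^N(s))_+$. Thus $\E|Y^N(t)-Y^N(s)|^4\leq C'(t-s)^2$.

Since $Y^N(\alpha)$ is tight, Kolmogorov's criterion \cite[Corollary 16.9]{Kal} shows that $Y^N$ is tight in $C([\alpha,\beta])$. So is its continuous image $\sinh(Y^N)$, which equals $\cL_n^N$ on $E_N$. As $\epsilon$ was arbitrary, the proof is complete.
\end{proof}

\section{Convergence to Dyson Brownian motion}\label{Section4}
We first establish the general Theorem \ref{Thm.General}, and then specialize it to the Airy wanderer line ensembles.

\subsection{Proof of Theorem \ref{Thm.General}}\label{Section4.1}
Put $\eta=(\mu_n-\nu)/4$, $D=\diag(\mu_1,\dots,\mu_n)$ and $\Lambda_i(t)=\lambda_i(H(t)+tD)$, where $H$ is independent of $\cL$. There are three steps. Step 1 places $\cL_{n+1}$ under a line, Step 2 compares the top $n$ curves with $\Lambda$, and Step 3 takes the scaling limit. We use Weyl's inequality $|\lambda_i(Z+Z')-\lambda_i(Z)|\leq\|Z'\|$.

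\medskip\noindent{\bf Step 1.} We claim that almost surely
\begin{equation}\label{Eq.Floor}
\sup_{t\geq0}\bigl(\cL_{n+1}(t)-(\nu+\eta)t\bigr)<\infty.
\end{equation}
The argument is a variant of the one that rules out high maxima in \cite{CH}. Fix $A>0$, and let $r$ be so large that $\P(A+\sqrt r\,\zeta_{n+1}<\eta r)\geq1/2$. Let $\mathsf S\subset(r,\infty)$ be finite. For $s\in\mathsf S$, let $G_s$ be the event that $\cL_{n+1}(0)\geq-A$ and that $s$ is the largest point of $\mathsf S$ with $\cL_{n+1}(s)>(\nu+\eta)s$. These events are disjoint, and $G_s\in\cF_{n+1}(0,s)$. By Lemma \ref{Lem.Chord}, on $G_s$ the variable $\cL_{n+1}(r)$ conditionally dominates $-A+(\nu+\eta)r-\sqrt r\,\zeta_{n+1}$, so it exceeds $\nu r$ with conditional probability at least $1/2$. Summing over $s$ and letting $\mathsf S$ increase to a dense subset of $(r,\infty)$ gives
\[
\P\bigl(\cL_{n+1}(0)\geq-A\mbox{ and }\cL_{n+1}(t)>(\nu+\eta)t\mbox{ for some }t>r\bigr)\leq2\,\P\bigl(\cL_{n+1}(r)>\nu r\bigr).
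\]
Let $r\to\infty$ and then $A\to\infty$. By (\ref{Eq.Hyp}), almost surely $\cL_{n+1}(t)\leq(\nu+\eta)t$ for all large $t$, which proves (\ref{Eq.Floor}).

\medskip\noindent{\bf Step 2.} By a {\em test function} we mean a continuous, coordinatewise nondecreasing, $[0,1]$-valued function of the values of the top $n$ curves at finitely many positive times. We claim that for each $\epsilon\in(0,1)$ there is $A>0$ such that, for all test functions $f$ at once,
\begin{equation}\label{Eq.Sandwich}
\E f(\Lambda-A)-\epsilon\leq\E f(\cL)\leq\E f(\Lambda+5A)+2\epsilon.
\end{equation}

The variable $\xi=\sup_{t\geq0}(\|H(t)\|-\eta t)$ is almost surely finite. Using (\ref{Eq.Floor}), choose $A$ so that $\P(\xi\geq A)\leq\epsilon$ and the event
\[
E=\bigl\{|\cL_i(0)|\leq A\mbox{ for }i\leq n,\mbox{ and }\cL_{n+1}(t)\leq A+(\nu+\eta)t\mbox{ for }t\geq0\bigr\}
\]
has probability at least $1-\epsilon$. Let $\ell$ exceed the times on which $f$ depends, and put $E_\ell=E\cap\{\cL_n(\ell)\geq(\nu+3\eta)\ell\}$. Then $E_\ell\in\cF_n(0,\ell)$, and $\P(E_\ell)\to\P(E)$ as $\ell\to\infty$ by (\ref{Eq.Hyp}).

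Condition on $\cF_n(0,\ell)$ and suppose that $E_\ell$ occurs. Let $\vec x,\vec y,g$ be the resulting boundary data, and let $\mathcal R\sim\P^{0,\ell,\vec x,\vec y}$ be realized as in Lemma \ref{Lem.Matrix}. Since $\|X\|\leq A$, Weyl's inequality gives
\begin{equation}\label{Eq.Close}
|\mathcal R_i(t)-\Lambda_i^\ell(t)|\leq A,\quad\mbox{where}\quad\Lambda_i^\ell(t)=\lambda_i\Bigl(H(t)+\frac t\ell\bigl(\diag(\vec y)-H(\ell)\bigr)\Bigr).
\end{equation}
Moreover, $\|H(t)-(t/\ell)H(\ell)\|\leq2\xi+2\eta t$ on $[0,\ell]$, so (\ref{Eq.Lowest}) gives
\[
\mathcal R_n(t)\geq-A+(\nu+3\eta)t-2\xi-2\eta t\geq g(t)-2A-2\xi.
\]
Hence the event that $\mathcal R_n+4A>g$ on $[0,\ell]$ has probability at least $1-\epsilon$. The measure $\P^{0,\ell,\vec x+4A,\vec y+4A,g}$ is the law of $\mathcal R+4A$ conditioned on this event, and is therefore within $\epsilon$ of the law of $\mathcal R+4A$ in total variation.

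By Lemma \ref{Lem.Monotone}, the conditional law $\P^{0,\ell,\vec x,\vec y,g}$ of the top $n$ curves lies stochastically between $\P^{0,\ell,\vec x,\vec y}$ and $\P^{0,\ell,\vec x+4A,\vec y+4A,g}$. Using (\ref{Eq.Close}) and averaging over the boundary data, we get
\[
\E f(\Lambda^\ell-A)-\P(E_\ell^c)\leq\E f(\cL)\leq\E f(\Lambda^\ell+5A)+\epsilon+\P(E_\ell^c).
\]
As $\ell\to\infty$ we have $\ell^{-1}(\diag(\vec y)-H(\ell))\to D$ in probability, by (\ref{Eq.Hyp}). So $\Lambda^\ell(t)\to\Lambda(t)$ in probability for each $t$, and (\ref{Eq.Sandwich}) follows.

\medskip\noindent{\bf Step 3.} By Brownian scaling, jointly in $i$ and $t$,
\begin{equation}\label{Eq.Scaling}
T^{-1/2}\bigl(\Lambda_i(tT)-\mu_itT\bigr)\overset{d}{=}\lambda_i\bigl(H(t)+t\sqrt T(D-\mu_i)\bigr).
\end{equation}
Fix $t>0$ and a value $\mu$ among the $\mu_i$. Let $\mathsf I=\{i:\mu_i=\mu\}$, let $H_{\mathsf I}$ be the corresponding diagonal block of $H$, and put $\theta=t\sqrt T$. By Weyl's inequality, $\gamma_j:=\lambda_j(H(t)+\theta(D-\mu))$ is within $\|H(t)\|$ of $\theta(\mu_j-\mu)$. Dividing the identity
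\[
\prod_{j=1}^n(\gamma_j-x)=\det\bigl(H(t)+\theta(D-\mu)-x\bigr)
\]
by $\prod_{j\notin\mathsf I}\theta(\mu_j-\mu)$ and letting $T\to\infty$, we find that $\prod_{j\in\mathsf I}(\gamma_j-x)\to\det(H_{\mathsf I}(t)-x)$ for every $x$. So $(\gamma_j)_{j\in\mathsf I}$ converges to the spectrum of $H_{\mathsf I}(t)$. The blocks $H_{\mathsf I}$ are independent Hermitian Brownian motions. Thus (\ref{Eq.Scaling}) converges in finite-dimensional distributions to the limit described in the theorem, which we call $W$.

Let $W_i^N(t)=T_N^{-1/2}(\cL_i(tT_N)-\mu_itT_N)$. A test function of $W^N$ is also a test function of $\cL$, so (\ref{Eq.Sandwich}) applies to it, and the shifts become $O(AT_N^{-1/2})$ after rescaling. Letting $N\to\infty$ and then $\epsilon\to0$ gives $\E f(W^N)\to\E f(W)$ for every test function $f$. Test functions approximate indicators of upper orthants from above and below, so $W^N\to W$ in finite-dimensional distributions.

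Finally, $W_i^N$ is the $i$-th curve of the ensemble $\{T_N^{-1/2}(\cL_j(tT_N)-\mu_itT_N)\}_{j\geq1}$, which has the Brownian Gibbs property. By Proposition \ref{Prop.Tight} it is tight in $C((0,\infty))$. Hence $W^N\Rightarrow W$.\qed

\subsection{Proof of Theorem \ref{Thm.DBM}}\label{Section4.2}
By (\ref{Eq.Reflection}) it is enough to prove (a). Put $n=\mathsf M_k^a$ and $\mu_i=-\sqrt2/a_i$ for $i\leq n$. Since $a_{n+1}<a_n$, we can choose a real $\nu$ with $-\sqrt2/a_{n+1}<\nu<\mu_n$. By Proposition \ref{Prop.Slopes}, the ensemble $\cL^{a,b}$ satisfies (\ref{Eq.Hyp}). The indices with $\mu_j=\mu_n$ are $\mathsf M_{k-1}^a<j\leq\mathsf M_k^a$, and for them
\[
T_N^{-1/2}\bigl(\cL_j^{a,b}(tT_N)-\mu_jtT_N\bigr)=(2T_N)^{-1/2}\bigl(\cA_j^{a,b}(tT_N)+2tT_N/v_k^a-t^2T_N^2\bigr).
\]
Theorem \ref{Thm.General} now gives the result.\qed

\section{Convergence to the Airy line ensemble}\label{Section5}
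It remains to prove Theorem \ref{Thm.Airy}, which we do by combining Propositions \ref{Prop.Flat} and \ref{Prop.Tight}.

\begin{proof}[Proof of Theorem \ref{Thm.Airy}]
By (\ref{Eq.Reflection}) it is again enough to prove (a). Step 1 treats the finite-dimensional distributions and Step 2 treats tightness.

\medskip\noindent{\bf Step 1.} Let $\cN^0$ be defined as $\cN$, but for $\cA^{0,0}$. Fix points $(s_j,x_j)\in\R^2$ for $j=1,\dots,m$, with repeated times allowed, and take $R>\max_j|x_j|$. Proposition \ref{Prop.Flat}(a) implies that the numbers of curves in the bounded intervals $(x_j,R]$ converge jointly:
\begin{equation}\label{Eq.Counts}
\bigl(\cN(s_j+T_N,x_j)-\cN(s_j+T_N,R)\bigr)_{j\leq m}\Rightarrow\bigl(\cN^0(s_j,x_j)-\cN^0(s_j,R)\bigr)_{j\leq m}.
\end{equation}
Indeed, their joint generating function is a Fredholm series. Each term converges because the kernels do, and by Hadamard's inequality the $k$-th term is at most $C^kk^{k/2}/k!$, uniformly for large $N$.

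By Proposition \ref{Prop.Flat}(b), the subtracted terms on the left of (\ref{Eq.Counts}) all equal $J_a$, outside an event of probability at most $Cme^{-R}+o(1)$. The subtracted terms on the right all vanish with probability tending to one as $R\to\infty$. Letting $N\to\infty$ and then $R\to\infty$, we obtain
\[
\bigl(\cN(s_j+T_N,x_j)-J_a\bigr)_{j\leq m}\Rightarrow\bigl(\cN^0(s_j,x_j)\bigr)_{j\leq m}.
\]
These vectors are integer-valued, and $\cA_{J_a+i}^{a,b}(t)\leq x$ holds exactly when $\cN(t,x)-J_a\leq i-1$. Hence all joint distribution functions of the variables $\cA_{J_a+i}^{a,b}(s+T_N)$ converge to those of the variables $\cA_i^{0,0}(s)$.

\medskip\noindent{\bf Step 2.} The ensemble
\[
2^{-1/2}\bigl(\cA_n^{a,b}(t+T_N)-t^2\bigr)=\cL_n^{a,b}(t+T_N)+2^{-1/2}\bigl(2tT_N+T_N^2\bigr),\qquad n\geq1,
\]
has the Brownian Gibbs property. For $n>J_a$, its $n$-th curve has tight one-point marginals by Step 1, and so is tight in $C(\R)$ by Proposition \ref{Prop.Tight}. The same is then true of $\cA_n^{a,b}(\cdot+T_N)$. Since $C(\N\times\R)$ is a countable product of copies of $C(\R)$, the sequence in (a) is tight. Step 1 identifies every subsequential limit as $\cA^{0,0}$.
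\end{proof}

\begin{thebibliography}{99}

\bibitem{AFM} M. Adler, P.~L. Ferrari and P. van Moerbeke, \emph{Airy processes with wanderers and new universality classes}, Ann. Probab. \textbf{38} (2010), 714--769.

\bibitem{AH} A. Aggarwal and J. Huang, \emph{Strong characterization for the Airy line ensemble}, arXiv:2308.11908.

\bibitem{AGZ} G.~W. Anderson, A. Guionnet and O. Zeitouni, \emph{An introduction to random matrices}, Cambridge University Press, 2010.

\bibitem{BBP} J. Baik, G. Ben Arous and S. P\'ech\'e, \emph{Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices}, Ann. Probab. \textbf{33} (2005), 1643--1697.

\bibitem{BP} A. Borodin and S. P\'ech\'e, \emph{Airy kernel with two sets of parameters in directed percolation and random matrix theory}, J. Stat. Phys. \textbf{132} (2008), 275--290.

\bibitem{CDDF} A. Clay, E. Dimitrov, R. Ding and A. Fu, \emph{Long-time asymptotics for Airy wanderer line ensembles}, arXiv:2602.05585.

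\bibitem{CH} I. Corwin and A. Hammond, \emph{Brownian Gibbs property for Airy line ensembles}, Invent. Math. \textbf{195} (2014), 441--508.

\bibitem{DV} D. Dauvergne and B. Vir\'ag, \emph{Bulk properties of the Airy line ensemble}, Ann. Probab. \textbf{49} (2021), 1738--1777.

\bibitem{D24} E. Dimitrov, \emph{Airy wanderer line ensembles}, arXiv:2408.08445.

\bibitem{D25} E. Dimitrov, \emph{Structural properties of the Airy wanderer line ensembles}, arXiv:2512.20593.

\bibitem{IZ} C. Itzykson and J.-B. Zuber, \emph{The planar approximation. II}, J. Math. Phys. \textbf{21} (1980), 411--421.

\bibitem{Kal} O. Kallenberg, \emph{Foundations of modern probability}, 2nd ed., Springer, 2002.

\bibitem{KM} S. Karlin and J. McGregor, \emph{Coincidence probabilities}, Pacific J. Math. \textbf{9} (1959), 1141--1164.

\bibitem{Kos} M. Kosmakov, \emph{A two-HCIZ Gaussian matrix model for non-intersecting Brownian bridges}, arXiv:2510.22120.

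\end{thebibliography}

\end{document}
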